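\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cC}{\mathcal C}
\newcommand{\Csm}{\mathcal C^{\mathrm{sm}}}
\newcommand{\Mb}{\overline M}
\newcommand{\TP}{\overline{TP}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cohdim}{cohdim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[The Sharp Homological Dimension of Configuration Spaces]
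{Divided Powers, Duality and the Sharp Homological Dimension of Configuration Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kallel bounded the cohomological dimension of the space of $k$ unordered points on a $d$-manifold by $(d-1)k-r$, plus one if the manifold is closed, where $r$ is the connectivity of the manifold relative to its boundary. We find the best possible bound. It depends on the expansions of $k$ in all prime bases, and for $r\geq1$ it improves the old one by at least $r(\log k)^{1-o(1)}$ for almost all $k$. The new bound is an equality as soon as the Betti number in degree $r+1$ is large enough, and two is enough when $r$ is even. Equality comes from a calculation of independent interest: at every odd prime, we express the cohomology of these configuration spaces, with orientation coefficients, in terms of the cup product of the manifold.
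\end{abstract}

\maketitle

\section{Introduction}

The $k$-element subsets of a $d$-manifold $M$ form a manifold $B(M,k)$ of dimension $dk$, the $k$-th braid space of $M$. Its cohomology stops well short of degree $dk$, and the place where it stops is hard to predict. Arnold's tables for the plane \cite{arnold} already show that the last non-zero group moves irregularly with $k$ and tends to be torsion. Kallel \cite{kallel} used duality with truncated symmetric products to give an upper bound valid for all manifolds. In this paper we determine the optimal bound, and we show that for large classes of manifolds it is the exact answer for every $k$. The difficulty lies at the odd primes, where the homology of braid spaces has been known only in special cases.

Section \ref{duality} recalls the duality and turns it into a problem on simplicial algebras. Section \ref{operations} shows that the higher operations in the homology of symmetric products are annihilated by the diagonal. Section \ref{odd} combines this with a formality argument to compute braid homology at odd primes. Section \ref{connectivity} locates the extreme classes and proves the dimension theorems. Section \ref{growth} treats optimality and growth in $k$.

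Our results come in two parts, with the following common conventions. The manifold $M$ is compact and connected, of dimension $d\geq1$. The closed subset $U\subset M$ misses $\partial M$ and has non-empty connected complement. We speak of the \emph{closed case} if $U\cup\partial M=\emptyset$ and of the \emph{open case} otherwise. In the open case $\Mb=M/(U\cup\partial M)$, and in the closed case $\Mb=M$ with any basepoint. We assume that $\Mb$ has the based homotopy type of a finite complex. This holds when $U$ is finite or is a subcomplex of a triangulation, and tameness of this kind is also implicit in \cite{kallel}.

\subsection{Cohomological Dimension}
For $R=\Z$ or $\F_p$, let $\pm R$ be the orientation sheaf of $B(M-U,k)$ with stalk $R$. Let $\cohdim_{\pm R}$ be the largest degree in which cohomology with these coefficients is non-zero. If $M$ is orientable of even dimension, the sheaf is constant. Theorem 1.1 of \cite{kallel} says that if $\Mb$ is $r$-connected and $k\geq2$, then
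\begin{equation}\label{old}
\cohdim_{\pm\Z}B(M-U,k)\leq
\begin{cases}(d-1)k-r&\text{in the open case,}\\
(d-1)k-r+1&\text{in the closed case.}\end{cases}
\end{equation}
To our knowledge this has remained the best general bound. Yameen \cite{yameen} showed that it is attained, with $r=0$, by orientable even dimensional manifolds for which $H^{d-1}(M-U;\Z)$ has positive rank (rank at least two and $k\geq3$ in the closed case). He asked what pattern the dimensions follow when that rank is zero. The pattern is governed by the following function.

\begin{definition}\label{cost}
Fix $r\geq0$. In the open case put $c(s)=r\lceil s/2\rceil$ for $s\geq0$. In the closed case put
$$c(0)=0,\qquad c(2)=2r,\qquad c(s)=r\lfloor s/2\rfloor-1\quad(s\neq0,2).$$
For an odd prime $p$, a \emph{$p$-decomposition} of $k$ is an expression $k=s+a_1+\cdots+a_m$ with $s,m\geq0$, in which each $a_i$ is an \emph{odd part} $p^j$ or an \emph{even part} $2p^j$, with $j\geq1$. An odd part $p^j$ costs $r+p^j-1$, an even part costs $r$, and the remainder $s$ costs $c(s)$. Let $\eps_p(k,r)$ be the least total cost of a $p$-decomposition of $k$.

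Let $\alpha(k)$ be the sum of the binary digits of $k$, and put
$$\eps_2(k,r)=\begin{cases}r\alpha(k)&\text{in the open case,}\\
\min\{r\alpha(k),\ r\alpha(k-1)-1\}&\text{in the closed case.}\end{cases}$$
Finally, $\eps(k,r)$ is the minimum of $\eps_p(k,r)$ over all primes $p$.
\end{definition}

All odd primes $p>k$ give the same value $c(k)$, so $\eps(k,r)$ is found by a finite computation. Here is our main theorem.

\begin{theorem}\label{main}
Let $k\geq2$ and $r\geq0$, and suppose that $\tilde H_i(\Mb;\Z)=0$ for $i\leq r$. Then
$$\cohdim_{\pm\Z}B(M-U,k)\leq(d-1)k-\eps(k,r).$$
Let $b$ be the rank of $H_{r+1}(\Mb;\Z)$. Equality holds in each of these situations:
\begin{enumerate}
\item $r$ is even, and $b\geq1$ in the open case or $b\geq2$ in the closed case;
\item $r$ is odd and $b>\alpha(k)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{optimal}
Let $k\geq2$.
\begin{enumerate}
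\item The bound of Theorem \ref{main} is attained by a manifold with $\Mb$ of connectivity exactly $r$, whenever $0\leq r\leq d-2$ in the open case and whenever $0\leq 2r\leq d-2$ in the closed case.
\item It is never larger than the bound \eqref{old}. For $r\geq1$ it is strictly smaller, unless $k=2p^j$ in the open case, or $k=2$ or $k=2p^j+1$ in the closed case, for some prime $p$ and some $j\geq0$.
\end{enumerate}
\end{corollary}

The only connectivities left out of (1) are those for which $\Mb$ is a homology sphere. Outside that case, then, no better bound in terms of $d$, $k$ and $r$ exists. The gain over \eqref{old} is typically unbounded.

\begin{corollary}\label{almostall}
There is a set of integers $k$ of density one such that, whenever $\tilde H_i(\Mb;\Z)=0$ for $i\leq r$ and $r\geq1$,
$$\cohdim_{\pm\Z}B(M-U,k)\leq(d-1)k-r\,\frac{\log k}{(\log\log k)^2}.$$
On the other hand, $\cohdim_{\pm\Z}B(M-U,k)\geq(d-1)(k-\alpha(k))$ for every $M$, $U$ and $k\geq2$.
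\end{corollary}

Theorem \ref{main} is proved one prime at a time, and the local statement also covers manifolds whose first homology is torsion.

\begin{theorem}\label{local}
Let $p$ be a prime and $k\geq2$. Suppose that $\tilde H_i(\Mb;\F_p)=0$ for $i\leq r$, and let $b=\dim H_{r+1}(\Mb;\F_p)$. Then
$$\cohdim_{\pm\F_p}B(M-U,k)\leq(d-1)k-\eps_p(k,r).$$
If $b\geq1$, equality holds in each of these situations:
\begin{enumerate}
\item $p=2$;
\item $r$ is even, with $b\geq2$ in the closed case;
\item $r$ is odd and $rb>\eps_p(k,r)$.
\end{enumerate}
\end{theorem}

The case $p=2$ follows from the calculations in \cite{bct,bcm} and is included for completeness. For $\R^d$ the dimension can be read off from Cohen's calculation \cite{cohen}. The high-degree rational homology is studied in \cite{kmt}.

\begin{remark}
Here are some comparisons and sample values.
\begin{enumerate}
\item For the plane, $d=2$ and $r=1$. For $k=2,\dots,11$ the bound of Theorem \ref{main} is $1,1,3,3,5,5,7,7,9,9$. These are the top degrees in Arnold's tables \cite{arnold}. The cases $k=6$ and $k=10$ come from the primes $3$ and $5$.
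\item For $r=0$ we have $\eps=0$ in the open case and $\eps=-1$ in the closed case. This recovers the dimension formulas of \cite{yameen}.
\item In the open case $\eps(12,r)=2r$ and $\eps(13,r)=\min\{3r,r+12\}$, where \eqref{old} subtracts only $r$.
\item For a connected sum of $g\geq1$ copies of $S^3\times S^3$, the integral cohomological dimension of the $k$-th braid space is exactly $5k-\eps(k,2)$ for all $k\geq2$.
\end{enumerate}
\end{remark}

When $b$ is too small for the equality statements, we do not have a closed formula. The dimension is then still determined by the explicit complexes described next, together with the case $p=2$ above.

\subsection{Braid Homology at Odd Primes}
Let $p$ be odd and $\F=\F_p$. Our vector spaces carry a \emph{degree}, which governs signs, and a \emph{weight}, which counts points. For such a space $E$ in positive degrees, $\Gamma(E)$ is the tensor product of the exterior algebra on its odd part and the divided power algebra on its even part. Divided powers are written $\gamma_m$.

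Given a homogeneous basis of $E$, let $Q(E)$ be $\Gamma$ applied to the following generators. A basis element $e$ of degree $n$ and weight $\omega$ contributes
$$\begin{array}{llll}
\sigma_0e&\text{of degree }n+1&\text{and weight }2\omega,&\text{if $n$ is odd};\\[2pt]
\sigma_ie&\text{of degree }p^in+1&\text{and weight }2p^i\omega,&\text{for }i\geq0,\text{ if $n$ is even};\\[2pt]
\varphi_ie&\text{of degree }p^{i+1}n+2&\text{and weight }2p^{i+1}\omega,&\text{for }i\geq0,\text{ if $n$ is even}.
\end{array}$$

Put $H=\tilde H_*(\Mb;\F)$ in weight one and choose a homogeneous basis. In the closed case let $D=\F[t]/(t^2)$, with $t$ of degree $0$ and weight $1$. In the open case let $D=\F$ and $t=0$. If the reduced diagonal of $\Mb$ sends $v\in H$ to $\sum v'\otimes v''$, set
$$\delta v=2tv+\sum v'v''\ \in\ D\otimes\Gamma(H).$$
Let $\cC=D\otimes\Gamma(H)\otimes Q(H)$. Its differential is the derivation which vanishes on $D\otimes\Gamma(H)$ and satisfies
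\begin{equation}\label{diff}
\partial\sigma_iv=\gamma_{p^i}(\delta v),\qquad
\partial\varphi_iv=\gamma_{p^i}(\delta v)^{p-1}\sigma_iv,\qquad
\partial\gamma_m(z)=(\partial z)\,\gamma_{m-1}(z)
\end{equation}
for basis elements $v$ and even generators $z$. The complex $\cC$ is finite dimensional in each weight. Lastly let $W=\bigoplus_vW_{|v|}$, summed over the basis of $H$. Here $W_n$ is the explicit space of Theorem \ref{cartan}, which depends only on $n$ and $p$.

\begin{theorem}\label{homology}
For $p$ odd, $H^{dk-i}(B(M-U,k);\pm\F_p)$ is isomorphic to the part of weight $k$ and degree $i$ of
$$H_*(\cC,\partial)\otimes\Gamma(W)\otimes Q(W).$$
In particular, for a closed orientable manifold $M$ of even dimension, the mod $p$ Betti numbers of $B(M,k)$ depend only on the ring $H^*(M;\F_p)$.
\end{theorem}

Homology with constant field coefficients was computed by B\"odigheimer, Cohen and Taylor \cite{bct} in odd dimensions and in characteristic two. Rationally it is given by the complex of F\'elix--Thomas and Knudsen \cite{ft,knudsen}, which is what $\cC$ becomes in weights less than $p$. For even dimensional manifolds at odd primes, the closest earlier result is the calculation of Bianchi and Stavrou \cite{bs} for orientable surfaces with one boundary component. Their answer is also expressed through derived functors over a divided power algebra. There are low-weight calculations in \cite{zhang,cz}, and point-set chain models for parallelizable manifolds in \cite{ir1}. The case of closed surfaces is listed as a problem in \cite{knudsen2}, and the first odd torsion for the torus was found recently by Idrissi and Roca i Lucio \cite{ir2}. Example \ref{torus} recovers that torsion from Theorem \ref{homology}.

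We start from the description of truncated products as a derived tensor product. It underlies the spectral sequence of B\"odigheimer, Cohen and Milgram \cite{bcm}, and was made explicit, and used rationally, by Randal-Williams \cite{rw}. That spectral sequence and Theorem \ref{cartan} would be enough for the upper bound in the open case. What we add is the evaluation of the tensor product at odd primes, which lets us decide which classes survive.

\section{Truncated Symmetric Products and Duality}\label{duality}

For a based space $X$, the reduced truncated product $\TP^k(X)$ is obtained from the $k$-fold smash power of $X$ by collapsing the tuples with a repeated entry and dividing by the symmetric group $\fS_k$. We set $\TP^0(X)=S^0$. This functor preserves based homotopies.

Let $M_0=M-(U\cup\partial M)$. Its one-point compactification $M_0^+$ is $\Mb$ in the open case, and is $M$ with a disjoint basepoint in the closed case. The next lemma is the duality of \cite{bcm} and \cite[\S3]{kallel}.

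\begin{lemma}\label{dual}
For $R=\Z$ or $\F_p$ there are isomorphisms of finitely generated groups
$$H^i(B(M-U,k);\pm R)\cong\tilde H_{dk-i}(\TP^k(M_0^+);R).$$
Hence $\cohdim_{\pm\Z}B(M-U,k)=\max_p\cohdim_{\pm\F_p}B(M-U,k)$.
\end{lemma}

\begin{proof}
A collar shows that $B(M_0,k)\subset B(M-U,k)$ is a homotopy equivalence. By Poincar\'e duality the left side is the Borel--Moore homology of $B(M_0,k)$, that is, the reduced Steenrod homology of its one-point compactification $\TP^k(M_0^+)$. This compact space has the homotopy type of a finite complex, so its Steenrod and singular homology agree. For a finite complex, the lowest degree with non-zero reduced integral homology is the minimum over $p$ of the corresponding degrees mod $p$. This gives the last statement.
\end{proof}

Fix a prime $p$ and let $\F=\F_p$. Choose a finite based simplicial set $Y$ modelling $\Mb$, and let $V=\F[Y]/\F[*]$. This is a simplicial vector space with $\pi_*V=H=\tilde H_*(\Mb;\F)$. With $D$ and $t$ as in the introduction, define simplicial commutative algebras
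$$A=D\otimes\Sym V,\qquad A'=\Sym V.$$
We give $V$ weight one in $A$ and weight two in $A'$. Let $f:A'\to A$ be the map of algebras with
$$f(y)=y^2+2ty\qquad\text{for each simplex $y\neq*$ of $Y$,}$$
and put $T=A\otimes_{A'}\F$.

We write $NA$ for the normalized chains of $A$. They form a graded-commutative differential algebra under the shuffle product. For differential algebras, $\Tor$ means the homology of the two-sided bar construction.

\begin{lemma}\label{model}
There are weight-preserving isomorphisms
$$\bigoplus_{k\geq0}\tilde H_*(\TP^k(M_0^+);\F)\cong\pi_*T\cong\Tor^{NA'}(NA,\F).$$
\end{lemma}

\begin{proof}
For a finite based simplicial set $X$, the functor $\TP^k$ commutes with realization. The simplices of $\TP^k(X)$ other than the basepoint are the $k$-element sets of simplices of $X$ other than the basepoint. So the reduced chains of $\bigvee_k\TP^k(X)$ form, in each simplicial degree, the polynomial ring on those simplices modulo their squares.

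In the open case take $X=Y$; the result is $T$. In the closed case take $X=Y_+$ and let $t$ be the base vertex of $Y$. Write $\F[Y]=\F t\oplus V$, so that a simplex $y\neq*$ becomes $t+y$. The relations are $t^2=0$ and $(t+y)^2=0$, and again the result is $T$.

The ring $D[y]$ is free over $D[y^2+2ty]$ on $1$ and $y$. Thus $A$ is free over $A'$ in each simplicial degree, and the bar construction $B(A,A',\F)\to T$ is a weak equivalence. The shuffle maps $NA\otimes(NA')^{\otimes s}\to N(A\otimes A'^{\otimes s})$ are quasi-isomorphisms compatible with the bar differential. This gives the second isomorphism.
\end{proof}

Define the \emph{excess} of a homogeneous element to be its degree minus its weight. The two lemmas give
\begin{equation}\label{excess}
\cohdim_{\pm\F}B(M-U,k)=(d-1)k-e(k),
\end{equation}
where $e(k)$ is the least excess of a non-zero class of weight $k$ in $\pi_*T$, or $\infty$ if there is no such class.

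\section{Operations in Symmetric Products}\label{operations}

In this section and the next, $p$ is odd. We use three standard facts.

First, $\Sym$ preserves homotopies and weak equivalences of simplicial vector spaces \cite{dold}. Second, let $B$ be a simplicial commutative $\F$-algebra. Elements of positive even degree in $NB$ have divided powers, and these induce natural divided powers on $\pi_*B$ \cite[Exp.~7, 8]{cartan}. In particular, \emph{at the chain level},
\begin{equation}\label{strict}
z^p=0\ \text{ if $z\in NB$ has positive even degree},\qquad z^2=0\ \text{ if $z$ has odd degree}.
\end{equation}
Third, if $G'$ is a subgroup of index prime to $p$ in a finite group $G$, then the transfer splits the map of coinvariants $P_{G'}\to P_G$, for any simplicial $\F[G]$-module $P$.

Let $K_n$ be the reduced simplicial chains of $\Delta^n/\partial\Delta^n$, with fundamental class $\iota$. Then $\pi_*\Sym^kK_n$ is the reduced homology of the $k$-th reduced symmetric product of $S^n$, which we place in weight $k$. The following is Cartan's calculation \cite{cartan}, with the weights of Nakaoka and Milgram \cite{nakaoka,milgram}.

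\begin{theorem}[Cartan, Nakaoka, Milgram]\label{cartan}
For $n\geq1$, $\pi_*\Sym K_n\cong\Gamma(\iota)\otimes\Gamma(W_n)$, where $\Gamma(\iota)$ consists of $\iota$ and its divided powers. The space $W_n$ has a basis indexed by the sequences $(\eta_1,i_1,\dots,\eta_j,i_j)$ with $j\geq1$, $\eta_s\in\{0,1\}$, and
$$i_j\geq1,\qquad i_s\geq p\,i_{s+1}+\eta_{s+1},\qquad
2i_1<n+\sum_{s\geq2}\bigl(2i_s(p-1)+\eta_s\bigr).$$
The corresponding element has weight $p^j$ and degree $n+\sum_{s\geq1}(2i_s(p-1)+\eta_s)$.
\end{theorem}

\begin{corollary}\label{degrees}
We have $W_n=0$ for $n\leq2$. For $n\geq3$, a basis element $w\in W_n$ of weight $p^j$ satisfies
$$n+2(p^j-1)\leq|w|<p^jn,$$
and the lower bound is attained for every $j\geq1$.
\end{corollary}

\begin{proof}
Put $n_s=n+\sum_{u\geq s}(2i_u(p-1)+\eta_u)$, so that $n_{j+1}=n$. The inequality $2i_s<n_{s+1}$ holds for $s=1$, and passes from $s$ to $s+1$ because $i_s\geq pi_{s+1}+\eta_{s+1}$. For $s=j$ it gives $n\geq3$. It also gives $n_s<pn_{s+1}$, hence the upper bound. The lower bound follows from $i_s\geq p^{j-s}$. It is attained by $(0,p^{j-1},\dots,0,p,0,1)$, which is allowed when $n\geq3$.
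\end{proof}

Let $B$ be a simplicial commutative $\F$-algebra and $n\geq1$. A class $a\in\pi_nB$ determines a map $\Sym K_n\to B$ up to homotopy. For $\theta\in\pi_q\Sym^pK_n$, let $\theta(a)$ be the image of $\theta$ under this map. By the above, these operations are spanned by $\gamma_p$, when $n$ is even, and by those with $q<pn$. We call the latter \emph{lower} operations.

The next lemma belongs to the theory of Bousfield \cite{bousfield} and, at the prime two, Dwyer \cite{dwyer}. Since the former source is unpublished, we give a direct proof.

\begin{lemma}\label{products}
Let $\theta\in\pi_q\Sym^pK_n$.
\begin{enumerate}
\item If $\theta$ is lower, it is additive.
\item $\theta(ua)=u^p\theta(a)$ for $u\in\pi_0B$.
\item $\theta(aa')=0$ if $a$ and $a'$ both have positive degree.
\end{enumerate}
\end{lemma}

\begin{proof}
The cross terms of $\Sym^p(K_n\oplus K_n)$ are $\Sym^iK_n\otimes\Sym^{p-i}K_n$ with $0<i<p$. They are retracts of $K_n^{\otimes p}$, so they have homotopy only in degree $pn$. This proves (1). For (2), multiply a map $K_n\to B$ representing $a$ by a vertex representing $u$.

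For (3), let $l,m\geq1$ be the degrees of $a,a'$. The class $\theta(aa')$ comes from $\Sym^p(K_l\otimes K_m)$, through a map which factors through $\Sym^pK_l\otimes\Sym^pK_m$. Let $G\subset\fS_p$ be cyclic of order $p$. By transfer it suffices to show that
$$\nu:(K_l^{\otimes p}\otimes K_m^{\otimes p})_G\longrightarrow\Sym^pK_l\otimes\Sym^pK_m$$
is zero on homotopy groups.

The shuffle product of $p$ copies of $\iota$ is a cycle in $N(K_l^{\otimes p})$. It is $G$-invariant because $G$ consists of even permutations. It therefore defines an equivariant injection $K_{pl}\to K_l^{\otimes p}$, which is a weak equivalence. Let $P$ be the cokernel, so that $\pi_*P=0$. By \eqref{strict}, the composite $K_{pl}\to\Sym^pK_l$ is zero. Hence $\nu$ factors through $(P\otimes K_m^{\otimes p})_G$.

Let $L\subset K_m^{\otimes p}$ be spanned by the tensors $x^{\otimes p}$, with $x$ a simplex. Then $L\cong K_m$ with trivial action, and $K_m^{\otimes p}/L$ is free over $\F[G]$ in each simplicial degree. The simplicial vector space $(P\otimes(K_m^{\otimes p}/L))_G$ is thus the diagonal of a bisimplicial one whose rows are sums of copies of $P$. So it is acyclic, and
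$$P_G\otimes L=(P\otimes L)_G\longrightarrow(P\otimes K_m^{\otimes p})_G$$
is a weak equivalence. On $P_G\otimes L$, our map is the tensor product of $P_G\to\Sym^pK_l$ and $L\to\Sym^pK_m$. The second factor is zero on homotopy, since $\pi_*L$ lies in degree $m$ and $\pi_m\Sym^pK_m=0$ by Corollary \ref{degrees}. The K\"unneth formula finishes the proof.
\end{proof}

We return to the map $f:A'\to A$. The basis of $H$ gives a weak equivalence $\bigoplus_vK_{|v|}\to V$. Hence
$$\pi_*A'=\Gamma(H)\otimes\Gamma(W),\qquad\pi_*A=D\otimes\Gamma(H)\otimes\Gamma(W),$$
with weights doubled in the first algebra.

\begin{proposition}\label{diagonal}
The map $f_*$ annihilates the augmentation ideal of $\Gamma(W)$. On $\Gamma(H)$ it is the map of divided power algebras $\Gamma(H)\to D\otimes\Gamma(H)$ with $v\mapsto\delta v$.
\end{proposition}

\begin{proof}
The linear map $y\mapsto y^2$ is the composite $V\to V\otimes V\to\Sym^2V$, whose first arrow is induced by the reduced diagonal of $Y$. So $f_*v=\delta v$, and the second statement follows from the naturality of divided powers.

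Let $I=\pi_{>0}A$ and $\fa=I^2+tI$. Then $\delta v\in\fa$, because $H$ lies in positive degrees. By Lemma \ref{products}, lower operations annihilate $\fa$. By the same lemma and the formula for $\gamma_p$ of a sum, $\gamma_p$ sends the even elements of $\fa$ into $\fa$.

Fix a basis element $v$ of degree $n$, and let $g:\Sym K_n\to A$ be the corresponding restriction of $f$. We claim that for $k\geq1$ and $z\in\pi_q\Sym^kK_n$,
$$g_*z\in\fa,\qquad\text{and}\qquad g_*z=0\ \text{ if }q<kn.$$
This suffices, since by Corollary \ref{degrees} every monomial of weight $k>0$ in $\Gamma(W_n)$ has degree less than $kn$.

We use induction on $k$, the case $k=1$ being known. Suppose first that $z=z_1z_2$, with factors of positive weights $k_1$ and $k_2$. Then $g_*z\in\fa$. If $q<kn$, one of the factors has $|z_i|<k_in$, so $g_*z=0$. The claim therefore holds for products.

If $k$ is not a power of $p$, some $\binom ki$ with $0<i<k$ is prime to $p$. By transfer from $\fS_i\times\fS_{k-i}$, the group $\pi_*\Sym^kK_n$ is spanned by products.

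If $k=p^j$ with $j\geq1$, the wreath product $\fS_{k/p}\wr\fS_p$ has index prime to $p$ in $\fS_k$. So $\Sym^p(\Sym^{k/p}K_n)\to\Sym^kK_n$ is onto on homotopy. Replace $\Sym^{k/p}K_n$ by a weakly equivalent sum of copies of various $K_m$, $m\geq1$, and expand $\Sym^p$ of this sum. We find that $\pi_*\Sym^kK_n$ is spanned by products and by classes $\theta(z')$, with $z'$ of weight $k/p$. If $\theta$ is lower, then $g_*\theta(z')=\theta(g_*z')=0$. If $\theta=\gamma_p$, then $g_*\theta(z')=\gamma_p(g_*z')\in\fa$. In the latter case $q<kn$ forces $|z'|<kn/p$, so that $g_*z'=0$. The induction is complete.
\end{proof}

\section{Braid Homology at Odd Primes}\label{odd}

It remains to pass from chains to homology in Lemma \ref{model}. The argument is in the spirit of Cartan's constructions \cite{cartan} and of the collapse theorems for homogeneous spaces \cite{gm}. What makes it work here is that the relations in $\pi_*A'$ already hold on chains.

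\begin{proposition}\label{formal}
There is a weight-preserving isomorphism
$$\Tor^{NA'}(NA,\F)\cong\Tor^{\pi_*A'}(\pi_*A,\F),$$
where the right side is graded by total degree.
\end{proposition}

\begin{proof}
A divided power algebra $\Gamma(e)$ on an even class is the tensor product of the algebras $\F[z]/(z^p)$ with $z=\gamma_{p^i}(e)$, $i\geq0$. So $\pi_*A'$ is a tensor product of exterior algebras on odd generators and truncated algebras $\F[z]/(z^p)$ on generators of positive even degree. The same is true of $\pi_*A$, apart from the factor $D$, which is a subalgebra of $NA$. By \eqref{strict}, homogeneous cycles representing the generators define maps of differential algebras
$$\rho':\pi_*A'\to NA',\qquad\rho:\pi_*A\to NA$$
which induce the identity on homology.

For each generator $z$ of $\pi_*A'$, choose $u_z\in NA$ of the same weight with
$$f\rho'(z)=\rho(f_*z)+\partial u_z.$$
Let $P$ be the contractible simplicial vector space whose normalized complex has a basis consisting of symbols $x_z$ and $\partial x_z$. Here $x_z$ has degree $|z|+1$ and the weight of $z$. Put $E=\Sym P$, so that $\pi_*E=\F$. By the Dold--Kan correspondence, $x_z\mapsto u_z$ defines a map of simplicial algebras $g:E\to A$. We obtain two quasi-isomorphisms of differential algebras
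$$NA\ \xleftarrow{\ \psi\ }\ \pi_*A\otimes NE\ \xrightarrow{\ \chi\ }\ \pi_*A,$$
where $\psi(a\otimes x)=\rho(a)g(x)$ and $\chi$ is given by the augmentation of $E$.

Now define $h:\pi_*A'\to\pi_*A\otimes NE$ on generators by
$$h(z)=f_*z\otimes1+1\otimes\partial x_z.$$
This element is a cycle. If $z$ is odd, its square is zero. If $z$ is even, its $p$-th power is $f_*(z^p)\otimes1+1\otimes(\partial x_z)^p$, which is zero by \eqref{strict} applied to $E$. So $h$ is a map of differential algebras. By construction $\psi h=f\rho'$ and $\chi h=f_*$.

Thus $\psi$ and $\chi$ are quasi-isomorphisms of $\pi_*A'$-modules. Since the bar construction over a field preserves quasi-isomorphisms,
$$\Tor^{NA'}(NA,\F)\cong\Tor^{\pi_*A'}(NA,\F)\cong\Tor^{\pi_*A'}(\pi_*A,\F).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{homology}]
By Lemmas \ref{dual} and \ref{model} and Proposition \ref{formal}, we must compute $\Tor^{\pi_*A'}(\pi_*A,\F)$. By Proposition \ref{diagonal} and the K\"unneth formula, it equals
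$$\Tor^{\Gamma(H)}(D\otimes\Gamma(H),\F)\otimes\Gamma(W)\otimes\Tor^{\Gamma(W)}(\F,\F).$$
We use the minimal resolutions of Cartan and Tate \cite{cartan,tate}. Over $\Lambda(z)$, the module $\F$ is resolved by adjoining a divided power generator with boundary $z$. Over $\F[z]/(z^p)$, it is resolved by adjoining an exterior generator $\sigma$ with boundary $z$ and a divided power generator $\varphi$ with boundary $z^{p-1}\sigma$.

Taking tensor products, we get the minimal resolution $\Gamma(E)\otimes Q(E)$ of $\F$ over $\Gamma(E)$, where the weights in $\Gamma(E)$ are doubled. For $E=W$ this identifies the last factor with $Q(W)$. For $E=H$ it identifies the first factor with the homology of $\cC$ under the differential \eqref{diff}.
\end{proof}

Call the generators $\sigma_iv$ with $i\geq1$, and all the $\varphi_iv$, the \emph{large} generators of $\cC$. The remaining generators span a subcomplex
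$$\Csm=D\otimes\Gamma(H)\otimes\Gamma(\sigma_0H).$$

\begin{example}\label{torus}
Let $M$ be the torus. Then $H$ has a basis $x_1,x_2,e$ in degrees $1,1,2$, and $W=0$. We have $\delta x_i=2tx_i$ and $\delta e=2te+2x_1x_2$. Thus $\gamma_m(\delta e)=0$ for $m\geq3$. For $p\geq5$ all large generators are therefore cycles, and
$$H_*(\cC)=H_*(\Csm)\otimes\Gamma(\sigma_1e,\sigma_2e,\dots,\varphi_0e,\varphi_1e,\dots).$$

The Betti numbers of $\Csm$ do not depend on the odd prime $p$. To see this, give $\Gamma(x_1,x_2,\sigma_0x_1,\sigma_0x_2)$ the differential $\kappa$ with $\kappa\sigma_0x_i=x_i$. Its homology is $\F\cdot1$. The subcomplex of $\Csm$ not involving $\sigma_0e$ has homology $(\ker\kappa\oplus t\coker\kappa)\otimes\Gamma(e)$, and $\Csm$ is the cone of multiplication by $\delta e$ on this subcomplex. On homology, this multiplication kills $(\im\kappa\oplus t\coker\kappa)\otimes\Gamma(e)$. It sends the remaining classes $\gamma_m(e)$ to the independent classes $2(m+1)t\gamma_{m+1}(e)+2x_1x_2\gamma_m(e)$. So its rank is independent of $p$. Taking $p$ large, we see that $\Csm$ has the rational Betti numbers of the spaces $B(M,k)$.

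For $p\geq5$, there is consequently no $p$-torsion when $k<2p$. When $k=2p$, the only extra classes are $\sigma_1e$ and $\varphi_0e$, in cohomological degrees $2p-1$ and $2p-2$. So the $p$-primary torsion of $H_*(B(M,2p);\Z)$ is a non-zero cyclic group in degree $2p-2$. This agrees with \cite{ir2}, and it excludes torsion in degree $2p-1$, a question left open there. For $p=3$ we have instead $\partial\varphi_0e=8tex_1x_2\,\sigma_0e\neq0$, in line with the exceptional behaviour of that prime found in \cite{ir2}.
\end{example}

\section{Connectivity of Truncated Products}\label{connectivity}

We now prove Theorem \ref{local}. Throughout, $H_i=0$ for $i\leq r$, and $v_1,\dots,v_b$ are the basis elements of $H$ in degree $r+1$. By \eqref{excess}, we must show that $e(k)\geq\eps_p(k,r)$, with equality in the stated cases.

\subsection{The prime two}
When $p=2$ we have $T=D\otimes\Lambda V$, with $\Lambda$ the exterior algebra functor. D\'ecalage \cite[I.4.3.2]{illusie} gives
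$$\pi_i\Lambda^kV\cong\pi_{i+k}\Sym^k(\Sigma V).$$
Under this isomorphism, excess becomes degree minus twice the weight.

For $m\geq2$, the algebra $\pi_*\Sym K_m$ is exterior on generators whose weights are powers of two. Those of weight $2^j$ have degree at least $m+2(2^j-1)$, and this degree occurs for every $j\geq0$ \cite{nakaoka,dwyer}. Now $\Sigma V$ is equivalent to a sum of copies of $K_m$ with $m\geq r+2$. So every generator has excess at least $r$, and if $b\geq1$ there is one of excess $r$ in each weight $2^j$.

A monomial of weight $k$ has at least $\alpha(k)$ factors. Hence the excess in weight $k$ of $\pi_*\Lambda V$ is at least $r\alpha(k)$. When $b\geq1$, the binary expansion of $k$ gives a monomial attaining this value. In the closed case we may also multiply by $t$, which has weight $1$ and excess $-1$. This proves Theorem \ref{local} for $p=2$.

\subsection{The upper bound at odd primes}

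\begin{lemma}\label{large}
A generator of $\Gamma(W)$ has weight $p^j$ with $j\geq1$, and excess at least $r+p^j-1$. A generator of $Q(H)$ or $Q(W)$ has weight $2p^j$ and excess at least $r$. Among the latter, only the $\sigma_0v$ with $v\in H$ have $j=0$.
\end{lemma}

\begin{proof}
The first statement is Corollary \ref{degrees}. Let $e$ be a basis element of $H$ or $W$, of weight $p^j$, and put $\mu=|e|-2p^j$. By the same corollary $\mu\geq r-1$, and $\mu\geq0$ if $e$ has even degree. The excess of $\sigma_ie$ is $p^i\mu+1$ and that of $\varphi_ie$ is $p^{i+1}\mu+2$. Both are at least $r$.
\end{proof}

\begin{lemma}\label{small}
A non-zero class of weight $s$ in $H_*(\Csm)$ has excess at least $c(s)$. In the closed case, the weight two part $\Gamma^2(H)$ of $\Gamma(H)$ maps isomorphically onto the weight two homology of $\Csm$.
\end{lemma}

\begin{proof}
The generators $v$ and $\sigma_0v$ have weights $1$ and $2$ and excess at least $r$. So a monomial of weight $s$ without $t$ has excess at least $r\lceil s/2\rceil$. One with $t$ has excess at least $r\lfloor s/2\rfloor-1$.

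This leaves only $s=2$ in the closed case. There the complex is $\sigma_0H\to tH\oplus\Gamma^2(H)$. Its first component $\sigma_0v\mapsto2tv$ is an isomorphism. So the homology is $\Gamma^2(H)$, whose elements have excess at least $2r$.
\end{proof}

\begin{proposition}\label{bound}
For $p$ odd, $e(k)\geq\eps_p(k,r)$.
\end{proposition}

\begin{proof}
Filter $\cC$ by the total weight of the large generators in a monomial. By \eqref{diff}, differentiating a large generator lowers the filtration. The associated graded complex is therefore $\Csm\otimes L$, where $L$ is $\Gamma$ of the large generators, with zero differential. By Theorem \ref{homology}, $\pi_*T$ is a subquotient of
$$H_*(\Csm)\otimes L\otimes\Gamma(W)\otimes Q(W).$$
Consider a class of weight $s$ in the first factor times a monomial in the others, of total weight $k$. Counting $\gamma_m(z)$ as $m$ copies of $z$, it determines a $p$-decomposition of $k$ with remainder $s$. By Lemmas \ref{large} and \ref{small}, its excess is at least the cost of that decomposition.
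\end{proof}

\subsection{Classes of least excess}
Put $y_a=\sigma_0v_a$. The reduced diagonal vanishes on $v_a$ for degree reasons, so $\partial y_a=2tv_a$. For $m\geq0$ let
$$Y_m=\begin{cases}\gamma_m(y_1)&\text{if $r$ is even,}\\
y_1y_2\cdots y_m&\text{if $r$ is odd and }m\leq b.\end{cases}$$
This element has weight $2m$ and excess $rm$.

\begin{lemma}\label{survive}
Let $p$ be odd and $b\geq1$. If $r$ is even, assume that $b\geq2$ in the closed case. If $r$ is odd, assume that $rb>c(s)$. Then $H_*(\cC)$ has a non-zero class of weight $s$ and excess $c(s)$, represented by a cycle $z_s\in\Csm$.
\end{lemma}

\begin{proof}
In the open case take $z_{2m}=Y_m$ and $z_{2m+1}=v_1Y_m$. In the closed case take $z_0=1$, take for $z_2$ a non-zero element of $\Gamma^2(H_{r+1})$, and put
$$z_{2m+1}=tY_m\quad(m\geq0),\qquad
z_{2m+2}=\begin{cases}tv_2Y_m&\text{if $r$ is even,}\\ tv_1Y_m&\text{if $r$ is odd}\end{cases}\quad(m\geq1).$$
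The hypotheses on $b$ ensure that these elements exist. They are cycles of the required weight and excess. The complexes $\cC$ and $\Csm$ agree in weight two, so in the closed case $z_2$ is not a boundary, by Lemma \ref{small}.

For the other elements, pass to the quotient of $\cC$ by the differential ideal generated by the elements of $\Gamma(H)$ of weight at least two. They remain non-zero there. In the quotient all large generators are cycles, since $p-1\geq2$, and $\partial\sigma_0v=2tv$. In the open case the differential is zero, and we are done.

In the closed case, the boundaries in the quotient are spanned by the elements $\partial q$, with $q$ a monomial of $Q(H)$. Each $\partial q$ is a combination of monomials $tvq'$. A given monomial $tvq'$ can occur in $\partial q$ only if $q$ is obtained from $q'$ by raising the exponent of $\sigma_0v$ by one. In particular it occurs for at most one $q$.

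The monomials $1$ and $tY_m$ occur in no $\partial q$. If $r$ is odd and $m\geq1$, neither does $tv_1y_1\cdots y_m$, because $y_1$ is exterior. If $r$ is even and $m\geq1$, then $tv_2\gamma_m(y_1)$ occurs only in
$$\partial\bigl(y_2\gamma_m(y_1)\bigr)=2tv_2\gamma_m(y_1)+2tv_1y_2\gamma_{m-1}(y_1).$$
The second term occurs in no other $\partial q$ and so cannot be cancelled. Hence $z_{2m+2}$ is not a boundary.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{local}]
Let $p$ be odd, and assume $b\geq1$ together with condition (2) or (3). We need a non-zero class of weight $k$ and excess $\eps_p(k,r)$.

If $r=0$, the decomposition with $s=k$ has least cost, and $z_k$ is such a class. Let $r\geq1$ and choose a $p$-decomposition of least cost. Let $s$ be its remainder and $m_j$ the number of its even parts $2p^j$. No odd part is repeated, since one part $2p^j$ is cheaper than two parts $p^j$. If $r$ is odd, condition (3) gives $rb>c(s)$. Since $c(s)\geq-1$, it also gives $rm_j\leq\eps_p(k,r)+1\leq rb$, so that $m_j\leq b$. Lemma \ref{survive} thus provides $z_s$, and it remains to realize the parts.

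Suppose $r\geq2$. For $a\leq b$ and $j\geq1$, let $w_{a,j}$ be a basis element of weight $p^j$ and least degree in the summand of $W$ belonging to $v_a$. By Corollary \ref{degrees} it has excess $r+p^j-1$. The generator $\sigma_0w_{a,j}$ of $Q(W)$ has weight $2p^j$ and excess $r$, and its degree has the parity of $r$. Represent an odd part $p^j$ by $w_{1,j}$. Represent the $m_j$ even parts $2p^j$ by $\gamma_{m_j}(\sigma_0w_{1,j})$ if $r$ is even, and by $\prod_{a\leq m_j}\sigma_0w_{a,j}$ if $r$ is odd. The product of these factors is a non-zero monomial of $\Gamma(W)\otimes Q(W)$. Its tensor product with $[z_s]$ is the required class, by Theorem \ref{homology}.

Suppose $r=1$. An odd part $p^j$ costs $p^j$, whereas adding it to the remainder raises $c(s)$ by at most $(p^j+1)/2$. So our decomposition has no odd parts. For $j\geq1$, the generator $\sigma_jv_a$ has weight $2p^j$ and excess $1$. Moreover $\gamma_{p^j}(\delta v_a)=\gamma_{p^j}(2tv_a)=0$, so $\partial\sigma_jv_a=\partial\varphi_jv_a=0$. The exterior algebra on these $\sigma_jv_a$ therefore splits off $\cC$ as a tensor factor with zero differential, and $z_s$ lies in the other factor. Hence $z_s\prod_j\prod_{a\leq m_j}\sigma_jv_a$ represents a non-zero class of the required weight and excess.
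\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\tilde H_i(\Mb;\F_p)=0$ for $i\leq r$ and all $p$. The inequality follows from Theorem \ref{local} and Lemma \ref{dual}.

For equality, choose $p$ with $\eps_p(k,r)=\eps(k,r)$, and note that $\dim H_{r+1}(\Mb;\F_p)\geq b$. If $r$ is even, Theorem \ref{local}(2) applies. If $r$ is odd and $b>\alpha(k)$, then
$$\eps_p(k,r)\leq\eps_2(k,r)\leq r\alpha(k)<rb,$$
so Theorem \ref{local}(3) applies.
\end{proof}

\section{Optimality and Growth}\label{growth}

\begin{proof}[Proof of Corollary \ref{optimal}]
Take $g=\alpha(k)+1$ and $U=\emptyset$. In the open case, let $M$ be the boundary connected sum of $g$ copies of $S^{d-r-1}\times D^{r+1}$. Then $\Mb$ is equivalent to a complex with one vertex, $g$ cells of dimension $r+1$ and one $d$-cell, and $H_{r+1}(\Mb;\Z)=\Z^g$. In the closed case, let $M$ be the connected sum of $g$ copies of $S^{r+1}\times S^{d-r-1}$. In both cases $\Mb$ has connectivity exactly $r$, and $b\geq g\geq2$. Theorem \ref{main} gives (1).

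For (2), the case $r=0$ is immediate, so let $r\geq1$. Every even part costs $r$ and every odd part costs more than $r$. In the open case $c(s)\geq r$ for $s\geq1$, with equality only for $s\leq2$. So $\eps_p(k,r)\geq r$, with equality only if $k=2p^j$. This also holds for $p=2$.

In the closed case $c(0)=0$, $c(1)=-1$ and $c(3)=r-1$, while $c(s)\geq r$ for all other $s$. So for $p$ odd and $k\geq2$ we have $\eps_p(k,r)\geq r-1$. Equality requires $k=3$, or remainder $1$ together with a single even part. Likewise $\eps_2(k,r)\geq r-1$, with equality only if $k-1$ is a power of two.
\end{proof}

\begin{proof}[Proof of Corollary \ref{almostall}]
Let $\alpha_p(k)$ be the sum of the digits of $k$ in base $p$. Digit sums are subadditive, so a $p$-decomposition with remainder $s$ and $m$ parts has $\alpha_p(k)\leq s+2m$. Its cost is at least $r(s-1)/2-1+rm$. Therefore
\begin{equation}\label{digits}
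\eps_p(k,r)\geq\tfrac r2\bigl(\alpha_p(k)-1\bigr)-1.
\end{equation}
This holds for $p=2$ as well, since $\alpha(k-1)\geq\alpha(k)-1$.

Put $G=G(x)=3\log x/(\log\log x)^2$. We count the integers $k\leq x$ with $\alpha_p(k)\leq G$ for some prime $p$, according to the number of digits of $k$ in base $p$.
\begin{itemize}
\item With one digit, there are at most $G$ of them.
\item With two digits, $k=ap+a'$ where $1\leq a\leq G$, $0\leq a'\leq G$ and $p\leq x/a$. By Chebyshev's estimate there are $O(Gx\log G/\log x)=O(x/\log\log x)$ of them.
\item With three or more digits, $p\leq\sqrt x$ and $k$ is a sum of at most $G$ powers of $p$. There are at most $\sqrt x\,(\log_2x+2)^G=x^{1/2+o(1)}$ of them.
\end{itemize}
The total is $o(x)$. As $G$ is eventually increasing, the integers $k$ with $\alpha_p(k)>G(k)$ for all $p$ have density one. For the large ones among them, \eqref{digits} gives $\eps(k,r)\geq rG(k)/3$ for every $r\geq1$. Theorem \ref{main} now gives the first statement.

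For the second, Lemma \ref{dual} with $k=1$ shows that $H_d(\Mb;\F_2)\neq0$. So the first non-zero reduced mod $2$ homology of $\Mb$ lies in a degree $r+1\leq d$. Apply Theorem \ref{local}(1) and Lemma \ref{dual}, together with $\eps_2(k,r)\leq(d-1)\alpha(k)$.
\end{proof}

\begin{remark}
Suppose that $H^{d-1}(M-U;\pm\Z)$ is finite. Then $H_1(\Mb;\F_p)=0$ for large $p$. Applying Theorem \ref{local} at such a prime $p>k$ shows that $H^i(B(M-U,k);\pm\Z)$ is finite for $i>(d-1)k-\lfloor k/2\rfloor+1$. By Corollary \ref{almostall}, the top non-zero group is then finite as soon as $\lfloor k/2\rfloor-1>(d-1)\alpha(k)$, hence for all large $k$. This is the finiteness conjecture of \cite{yameen}. It could also be deduced from the earlier mod $2$ and rational calculations \cite{bct,knudsen}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{arnold} V.I. Arnold, \textit{On some topological invariants of algebraic functions}, Trans. Moscow Math. Soc. \textbf{21} (1970), 30--52.

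\bibitem{bs} A. Bianchi, A. Stavrou, \textit{Homology of configuration spaces of surfaces modulo an odd prime}, arXiv:2307.08664.

\bibitem{bcm} C.-F. B\"odigheimer, F.R. Cohen, R.J. Milgram, \textit{Truncated symmetric products and configuration spaces}, Math. Z. \textbf{214} (1993), 179--216.

\bibitem{bct} C.-F. B\"odigheimer, F.R. Cohen, L. Taylor, \textit{On the homology of configuration spaces}, Topology \textbf{28} (1989), 111--123.

\bibitem{bousfield} A.K. Bousfield, \textit{Operations on derived functors of non-additive functors}, manuscript, Brandeis University, 1967.

\bibitem{cartan} H. Cartan, \textit{Alg\`ebres d'Eilenberg--MacLane et homotopie}, S\'eminaire Henri Cartan \textbf{7} (1954/55), Expos\'es 2--11.

\bibitem{cz} M. Chen, A.Y. Zhang, \textit{Mod $p$ homology of unordered configuration spaces of $p$ points in parallelizable surfaces}, Proc. Amer. Math. Soc. \textbf{152} (2024).

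\bibitem{cohen} F.R. Cohen, \textit{The homology of $\mathcal C_{n+1}$-spaces, $n\geq0$}, in The homology of iterated loop spaces, Lecture Notes in Math. \textbf{533}, Springer, 1976.

\bibitem{dold} A. Dold, \textit{Homology of symmetric products and other functors of complexes}, Ann. of Math. \textbf{68} (1958), 54--80.

\bibitem{dwyer} W.G. Dwyer, \textit{Homotopy operations for simplicial commutative algebras}, Trans. Amer. Math. Soc. \textbf{260} (1980), 421--435.

\bibitem{ft} Y. F\'elix, J.-C. Thomas, \textit{Rational Betti numbers of configuration spaces}, Topology Appl. \textbf{102} (2000), 139--149.

\bibitem{gm} V.K.A.M. Gugenheim, J.P. May, \textit{On the theory and applications of differential torsion products}, Mem. Amer. Math. Soc. \textbf{142} (1974).

\bibitem{ir1} N. Idrissi, V. Roca i Lucio, \textit{Homology of configuration spaces in positive characteristic via point-set constructions}, preprint, 2026.

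\bibitem{ir2} N. Idrissi, V. Roca i Lucio, \textit{Odd-primary torsion in the homology of unordered configurations on the torus}, arXiv:2607.23459.

\bibitem{illusie} L. Illusie, \textit{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. \textbf{239}, Springer, 1971.

\bibitem{kallel} S. Kallel, \textit{Symmetric products, duality and homological dimension of configuration spaces}, Geom. Topol. Monogr. \textbf{13} (2008), 499--527.

\bibitem{knudsen} B. Knudsen, \textit{Betti numbers and stability for configuration spaces via factorization homology}, Algebr. Geom. Topol. \textbf{17} (2017), 3137--3187.

\bibitem{knudsen2} B. Knudsen, \textit{Lie algebras and the (co)homology of configuration spaces}, arXiv:2412.14909.

\bibitem{kmt} B. Knudsen, J. Miller, P. Tosteson, \textit{Extremal stability for configuration spaces}, arXiv:2109.03855.

\bibitem{milgram} R.J. Milgram, \textit{The homology of symmetric products}, Trans. Amer. Math. Soc. \textbf{138} (1969), 251--265.

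\bibitem{nakaoka} M. Nakaoka, \textit{Cohomology mod $p$ of symmetric products of spheres I, II}, J. Inst. Polytech. Osaka City Univ. \textbf{9} (1958), 1--18; \textbf{10} (1959), 67--89.

\bibitem{rw} O. Randal-Williams, \textit{Configuration spaces as commutative monoids}, with an appendix with Q.P. Ho, arXiv:2306.02345.

\bibitem{tate} J. Tate, \textit{Homology of Noetherian rings and local rings}, Illinois J. Math. \textbf{1} (1957), 14--27.

\bibitem{yameen} M. Yameen, \textit{Arithmeticity for integral cohomological dimension of configuration spaces of manifolds}, arXiv:2305.06604.

\bibitem{zhang} A.Y. Zhang, \textit{Quillen homology of spectral Lie algebras with application to mod $p$ homology of labeled configuration spaces}, arXiv:2110.08428.

\end{thebibliography}

\end{document}
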